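\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Saturation and its breakdown in a stochastic and dissipative oval
billiard: a heat engine and billiard approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We investigate whether inelastic collisions stop Fermi acceleration in a
strictly convex billiard whose wall vibrates with a random phase. Earlier
treatments assume a distribution for the collision angles and obtain a steady
state for every restitution coefficient $\gamma<1$. In the static wall
approximation, and with no such assumption, we prove that the outcome depends
on two integrals along the boundary. (i) For weak dissipation, the sign of the
first decides whether the velocity stays on the scale $(1-\gamma)^{-1/2}$ or
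runs away from it. The sign is the stable one for every strictly convex oval of
Leonel, Galia, Barreiro and Oliveira with $p\ge2$. (ii) For a generic wall that
vibrates everywhere the second is not zero, and the average energy diverges for
every $0<\gamma<1$. With positive probability the velocity then grows as the
cube root of the number of collisions and linearly in time, with explicit
coefficients.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Billiards entered dynamics through the convex tables of Birkhoff
\cite{birkhoff}. Sinai \cite{sinai} and Bunimovich \cite{buni} later proved
that suitable boundaries produce chaos. Lazutkin \cite{laz} showed that a smooth
and strictly convex table always keeps a family of regular orbits creeping along
its wall.

When the wall moves, the energy of a particle may grow without limit, which is
known as Fermi acceleration \cite{fermi}. Loskutov, Ryabov and Akinshin
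\cite{lra} conjectured that chaos in the static table suffices for it, and it was
found even in the driven ellipse \cite{lenz}. Inelastic collisions were observed
to stop the growth \cite{lb}, and they are now the usual way of giving a driven
billiard a temperature.

Leonel, Galia, Barreiro and Oliveira \cite{source} made this picture
quantitative for the oval $R=1+\eta(1+\varepsilon\cos t)\cos(p\theta)$, with
restitution coefficient $\gamma$ and a random phase in the velocity of the wall.
Taking the position and the angle of the collisions to be uniformly distributed,
they obtained after $n$ collisions
\begin{equation}
\overline{V_n^2}=V_{sat}^2+(V_0^2-V_{sat}^2)\,e^{-(1-\gamma^2)n/2},\qquad
V_{sat}^2=\frac{(1+\gamma)\eta^2\varepsilon^2}{4(1-\gamma)},
\label{old}
\end{equation}
and from it five critical exponents. Hansen \emph{et al.} \cite{hansen} replaced
the uniform distribution by one measured numerically, still assumed independent
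of the velocity. Other works describe the transition at $\gamma=1$ through
scaling and a diffusion equation \cite{later}. The recent review \cite{review}
also relies on a decorrelation hypothesis, and it too gives a plateau for each
$\gamma<1$. For elastic collisions with a quivering wall the diffusion of energy
was derived in Ref.~\cite{dj}. A steady state has been proved to exist for
thermal walls which also randomize the tangential velocity \cite{bernou}. We
know of no proof for a frictionless wall, such as that of Ref.~\cite{source}.

In this paper we treat the problem with no hypothesis on the angles. The
difficulty lies in Lazutkin's orbits. A fast particle that grazes the wall has a
small normal velocity, so the dissipation hardly affects it. We show that its
normal motion works as a heat engine between the strongly and the weakly
vibrating parts of the wall, and that this engine can either brake or drive the
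tangential motion. When it brakes, we prove a bound on the scale of
Eq.~(\ref{old}), together with an exponential bound for the tail of the energy
(Theorem \ref{th1}). This case contains the strictly convex ovals of
Ref.~\cite{source} with $p\ge2$. When it drives, the plateau fails (Theorem
\ref{th2}). At fixed $\gamma$, for a generic wall that vibrates everywhere,
inelastic collisions do not suppress Fermi acceleration at all (Theorem
\ref{th3}).

Some ingredients have earlier sources. Transport caused by a temperature profile
out of phase with a potential goes back to B\"uttiker and Landauer \cite{bl},
and heat engines built from random billiards appear in Ref.~\cite{ccf}. Our
proofs use the method of perturbed test functions \cite{kushner} and the
adiabatic invariant of Marvizi and Melrose \cite{mm}. Unlimited growth with an
inelastic contact was recently reported for a rough disk driven by a breathing
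and sliding wall \cite{pinto}. There the wall exerts tangential forces, while
here it exerts none.

The plan of the paper is the following. Section \ref{sec2} defines the model and
introduces the two integrals through the exchange of heat. Section \ref{sec3}
contains the theorems. In Sec.~\ref{sec4} we pass from collisions to time and
obtain the work of the engine. Section \ref{sec5} gives the conclusions, and
three technical steps are left to the appendices.

\section{Heat transfer approach}
\label{sec2}

We consider particles of unit mass inside a $C^\infty$ closed curve of length
$L$, with arc length $s$ and curvature $\kappa(s)=1/\rho(s)>0$. Subscripts $s$
and $\theta$ denote derivatives. At the wall a particle has tangential velocity
$u$, normal speed $w>0$ and $V^2=u^2+w^2$. The normal velocity of the wall is
$a(s)\cos Z$, where $Z$ is uniform in $[0,2\pi]$ and is drawn independently at
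each collision. The amplitude $a$ is smooth and has at most simple zeros, which
we call nodes. For $0<\gamma<1$ the reflection law is
\begin{equation}
u^+=u,\qquad w^+=|\gamma w+(1+\gamma)a(s)\cos Z|,
\label{law}
\end{equation}
and it is followed by a straight flight to the next collision. This is the law
of Ref.~\cite{source} in the static wall approximation \cite{swa}: the
displacement of the boundary is neglected, and the modulus keeps the particle
inside. All our results refer to this random mapping. The oval of
Ref.~\cite{source} has
\begin{equation}
R=1+\eta\cos(p\theta),\qquad
a=\eta\varepsilon\cos(p\theta)\frac{R}{\sqrt{R^2+R_\theta^2}},
\label{oval}
\end{equation}
and it is strictly convex for $\eta<1/(1+p^2)$.

Let us define
\begin{equation}
\delta=1-\gamma^2,\qquad T(s)=\frac{(1+\gamma)a^2(s)}{2(1-\gamma)},\qquad
T_b=\max T,\qquad A=\max|a|.
\end{equation}
We write $\E$ for the average over the next phase, given the present state, and
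a bar for the average over the ensemble. Equation (\ref{law}) gives exactly
\begin{equation}
\E\,\Delta V^2=\delta\,[\,T(s)-w^2\,],
\label{balance}
\end{equation}
which is also the starting point of Ref.~\cite{hansen}. Each point of the wall
is therefore a bath with its own temperature $T(s)$, and it exchanges heat with
the normal motion only.

The two components are coupled by the flights. If a particle leaves the wall
with $w\ll|u|$, Lazutkin's expansion \cite{laz} shows that it arrives with
\begin{equation}
s'-s=2\rho\frac{w}{u}+O\Big(\frac{w^2}{u^2}\Big),\quad
\frac{w'}{w}=1-\frac23\rho_s\frac{w}{u}+O\Big(\frac{w^2}{u^2}\Big),\quad
u'-u=\frac23\rho_s\frac{w^3}{u^2}+O\Big(\frac{w^4}{|u|^3}\Big).
\label{flight}
\end{equation}
In particular
\begin{equation}
u'^2-u^2=\tfrac23\,w^2\,\Delta\ln\rho+O(w^4/u^2),
\label{work}
\end{equation}
so the normal motion does work on the tangential one where the wall flattens.

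We also need Theorem 3.2 of Ref.~\cite{mm}. It provides a formal series
$\sum_{j\ge1}h_j(s)(1-\cos\alpha)^j$, with smooth periodic coefficients and
$h_1>0$, that is invariant under the static billiard mapping. Here
$\sin\alpha=w/V$. Truncating the series, we have for every $N$ a smooth function
$h$ such that, in a flight,
\begin{equation}
J=w^2h(s,w^2/V^2),\qquad J'-J=O\big(V^2(w/V)^N\big).
\label{inv}
\end{equation}
By time reversal the same $J$ serves for both signs of $u$. Equation
(\ref{flight}) forces $h(s,0)\propto\rho^{2/3}$, and we normalize
$h(s,0)=1/g(s)$, where
\begin{equation}
g=\kappa^{2/3},\qquad \tau=T/g,\qquad
\langle f\rangle=\oint fg\,ds\Big/\oint g\,ds .
\end{equation}

Two limits suggest which quantities matter. The reasoning in this paragraph is
only a guide, and the proofs come in Sec.~\ref{sec3}. Suppose first that the
particle makes many turns during the $1/\delta$ collisions needed for $w$ to
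relax. Then $w^2\cong gJ$, the collisions are distributed as $g\,ds$, and
Eq.~(\ref{balance}) drives the mean of $J$ to $\langle\tau\rangle$. The gain of
$V^2$ per collision is $\delta{\cal H}$, with
\begin{equation}
{\cal H}=\langle T\rangle-\langle g\rangle\langle\tau\rangle
=\langle\tau\rangle(g_1-g_0),\qquad
g_0=\frac{\oint\kappa^{4/3}ds}{\oint\kappa^{2/3}ds},\qquad
g_1=\frac{\oint T\kappa^{2/3}ds}{\oint T\,ds}.
\label{H}
\end{equation}
Suppose instead that the particle is so fast, and its flights so short, that $w$
relaxes many times in one turn. Then $w^2$ follows $T(s)$, and by
Eq.~(\ref{work}) the work per turn is proportional to
\begin{equation}
{\cal W}=\oint a^2\,d\ln\rho .
\label{W}
\end{equation}

A uniform temperature on a noncircular table gives ${\cal W}=0$ and
${\cal H}=T(1-\langle g\rangle\langle1/g\rangle)<0$. For the oval (\ref{oval}),
${\cal W}=0$ by symmetry, and we prove in Appendix 1 that
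\begin{equation}
{\cal H}<0\quad\mbox{for all }p\ge2\mbox{ and all }0<\eta<1/(1+p^2).
\label{sign}
\end{equation}

Now keep the same oval and give it the radial amplitude
$A_0[1+d\cos(p\theta+\varphi)]$, with $0<d<1$. This adds a breathing mode and a
shift $\varphi$. Since $\kappa=1+\eta(p^2-1)\cos(p\theta)+O(\eta^2)$, we find
\begin{equation}
g_1-g_0=\frac{2(p^2-1)d\cos\varphi}{3(1+d^2/2)}\,\eta+O(\eta^2),\qquad
{\cal W}=-2\pi p(p^2-1)A_0^2d\sin\varphi\;\eta+O(\eta^2).
\label{example}
\end{equation}
Hence ${\cal H}>0$ and ${\cal W}\ne0$ both occur in ovals arbitrarily close to
the circle.

\section{Billiards approach}
\label{sec3}

We begin with weak dissipation. The table and the profile $b=a/A$ are fixed, and
$\delta\to0$. The mapping is unchanged when $a$ and all velocities are
multiplied by a common factor, so in the proofs for this regime we set $T_b=1$.
Then $T=b^2$ and, with $\xi=\sqrt2\cos Z$,
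\begin{equation}
w^+=|\gamma w+\sqrt\delta\,b\,\xi|,\qquad
\Delta V^2=-\delta w^2+2\gamma\sqrt\delta\,bw\xi+\delta b^2\xi^2.
\label{scaled}
\end{equation}
Fix $0<\sigma<1/2$, as small as desired, and consider the window
\begin{equation}
\delta^{-\sigma}\le V^2/T_b\le\delta^{-1+\sigma}.
\label{window}
\end{equation}
It starts just above the plateau of Eq.~(\ref{old}). For small $\delta$ one has
$|\Delta V^2|\le1$ inside and below it. We observe the particle just before each
collision, and a prime denotes the next such state. Let $\Lambda=\ln(1/\delta)$,
and let ${\cal G}$ be the set of states in the window with $w\le\Lambda$. The
letters $c$ and $C$ denote positive constants independent of $\delta$ and of the
state.

The following lemma replaces the hypothesis on the angles. Its proof is in
Appendix 2.

\begin{lemma}
\label{lem}
Let $\lambda,\nu,r$ be real numbers such that $k(s)=\lambda g(s)-\nu$ satisfies
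\begin{equation}
\langle\tau k\rangle<r,\qquad \langle k-2\tau k^2\rangle>0 .
\label{cond}
\end{equation}
If there are nodes, assume also $r\ge0$. For small $\delta$ there is a function
$\Phi=\lambda V^2-\nu J+O(1+w)$, defined when $w\le2\Lambda$ and $V^2$ is within
distance $1$ of the window, such that on ${\cal G}$
\begin{equation}
\E\,e^{\Phi'-\Phi}\le1+\delta\,[\,r-c\,(T+w^2)\,].
\label{drift}
\end{equation}
\end{lemma}

\subsection{Stationary regime}

When ${\cal H}<0$ we define the temperature of the grazing orbits as
\begin{equation}
T_g=\frac{\langle\tau(g-g_1)^2\rangle}{g_0-g_1}.
\end{equation}
It equals $T$ for a uniform wall, and it diverges if the amplitude is varied on
a fixed noncircular table so that ${\cal H}$ crosses zero.

\begin{theorem}
\label{th1}
Let ${\cal H}<0$, with nodes allowed, and fix a ratio
$T_*/T_b>\max(1,T_g/T_b)$. For small $\delta$, any $E_0<E$ in the window and any
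initial state with $V_0^2\le E_0$,
\begin{equation}
\Prob\Big(\max_{j\le n}V_j^2\ge E\Big)\le Cn\,e^{-(E-E_0)/(2T_*)} .
\label{tail}
\end{equation}
In particular, if $V_0^2\le2T_b\delta^{-\sigma}$, then
\begin{equation}
\overline{V_n^2}\le CT_b\,\delta^{-\sigma}\qquad
\mbox{for all }n\le\exp(\delta^{-\sigma}).
\label{plateau}
\end{equation}
\end{theorem}

\noindent\emph{Proof.} Put $\lambda=1/(2T_*)<1/2$. For $\nu=\lambda g_1$ we have
$\langle\tau k\rangle=0$ and
$\langle k-2\tau k^2\rangle=\lambda(g_0-g_1)(1-2\lambda T_g)>0$. After a slight
increase of $\nu$, Lemma \ref{lem} applies with $r=0$. Let $F=e^\Phi$ for
$w\le\Lambda$ and $F=0$ otherwise, and put ${\cal L}=F+c_0e^{\lambda V^2}$.
Since $\nu>0$,
\begin{equation}
c_0e^{\lambda V^2}\le{\cal L}\le Ce^{\lambda V^2}.
\label{comp}
\end{equation}
We claim that $\E{\cal L}'\le{\cal L}$ in the window if the constant $c_0$ is
small. From Eq.~(\ref{scaled}), $\xi^2\le2$ and $\E e^{x\xi}\le e^{x^2/2}$, every
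state satisfies
\begin{equation}
\E\,e^{\lambda\Delta V^2}\le\exp\{\lambda\delta[\,2T-(1-2\lambda)w^2\,]\}.
\label{bulk}
\end{equation}

Consider first $w\le\Lambda$. By the lemma, $F$ decreases on average by at least
$c\delta TF$. By Eq.~(\ref{bulk}), $e^{\lambda V^2}$ can increase on average only
if $w^2<2/(1-2\lambda)$, and then by at most $C\delta Te^{\lambda V^2}$. For such
$w$ we have $F\ge ce^{\lambda V^2}$, so a small $c_0$ gives the claim.

Consider now $w>\Lambda$, so that $w^+\ge\Lambda/2$. In any flight $w'\ge cw^+$,
by Eq.~(\ref{flight}) near grazing and by compactness elsewhere. Hence
$F'\le e^{-c\Lambda^2}e^{\lambda V'^2}$, and Eq.~(\ref{bulk}) gives
$\E{\cal L}'\le(c_0+e^{-c\Lambda^2})e^{-c\delta\Lambda^2}e^{\lambda V^2}$. This
is at most ${\cal L}$ because $e^{-c\Lambda^2}\ll\delta$.

Each time $V^2$ crosses $E_0$ upwards it lands below $E_0+1$. By optional
stopping and Eq.~(\ref{comp}), it then reaches $E$ before returning to $E_0$
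with probability at most $Ce^{-\lambda(E-E_0)}$. Summing over the $n$ possible
times of crossing gives Eq.~(\ref{tail}).

Finally take $E_0=2\delta^{-\sigma}$ and $E=E_0+4\delta^{-\sigma}/\lambda$. Since
$V_n\le V_0+n\sqrt{2\delta}$ always, we obtain
$\overline{V_n^2}\le E+C\delta^{-\sigma}n^3\exp(-4\delta^{-\sigma})$, which gives
Eq.~(\ref{plateau}). \hfill$\square$

\medskip
By Eq.~(\ref{sign}), the theorem holds for all strictly convex ovals
(\ref{oval}) with $p\ge2$. It makes no difference whether the particle starts in
a chaotic region or in an island of the static billiard.

\subsection{Dynamical regime}

We next obtain the rate at which a grazing particle gains or loses energy.

\begin{theorem}
\label{th2}
Suppose there are no nodes, and let ${\cal H}$ have any sign. Fix $\mu>0$. Let
the particle start in the window with $w_0^2\le T_b$, and let $n_*$ be the first
collision at which $V^2$ is outside the window. Except on an event whose
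probability vanishes faster than any power of $\delta$,
\begin{equation}
|V_n^2-V_0^2-{\cal H}\delta n|\le\mu\,(V_0^2+T_b\delta n)\qquad
\mbox{for all }n\le\min(n_*,\delta^{-2}).
\label{linear}
\end{equation}
\end{theorem}

\noindent\emph{Proof.} We stop the process when it leaves ${\cal G}$. First
apply Lemma \ref{lem} with $\lambda=0$, $\nu=-1/(4\langle\tau\rangle)$ and $r=1$.
The product $e^\Phi(1-cw^2)$ is bounded above, so
$\E e^{\Phi'}\le e^\Phi+C\delta$. An exit with $w>\Lambda$ has
$\Phi\ge c\Lambda^2$. The probability of such an exit within $\delta^{-2}$
collisions is therefore at most $C\delta^{-1}e^{-c\Lambda^2}$.

Next let $M=1+2\langle\tau(g-g_0)^2\rangle$ and $\nu=\lambda g_0-M\lambda^2$.
Then
\[
\langle k-2\tau k^2\rangle=\lambda^2+O(\lambda^3),\qquad
\langle\tau k\rangle=\lambda{\cal H}+O(\lambda^2).
\]
For a small fixed $\lambda$ of either sign, the lemma applies with
$r=\lambda{\cal H}+\mu|\lambda|$. Thus $\exp(\Phi_n-r\delta n)$ is a positive
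supermartingale, and $\Phi=\lambda V^2+O(\Lambda^2)$. By the maximal inequality,
the probability that
\[
\lambda(V_n^2-V_0^2-{\cal H}\delta n)\ge\mu|\lambda|(V_0^2+\delta n)
\]
at some step is at most $\exp(C\Lambda^2-\mu|\lambda|\delta^{-\sigma})$. The two
signs of $\lambda$ give Eq.~(\ref{linear}). \hfill$\square$

\medskip
For ${\cal H}<0$ these particles cool linearly in $n$, and not exponentially as
in Eq.~(\ref{old}). For ${\cal H}>0$ they heat at the rate
\begin{equation}
{\cal H}\delta=\tfrac12(1+\gamma)^2
\big[\langle a^2\rangle-\langle g\rangle\langle a^2/g\rangle\big],
\end{equation}
which is of order $A^2$, as in the conservative billiard.

The heating is visible in the ensemble average. Take
$V_0^2=2T_b\delta^{-\sigma}$ and a uniformly distributed initial angle. A
fraction at least $c\delta^{\sigma/2}$ of the particles has $w_0^2\le T_b$. For
small $\mu$, Eq.~(\ref{linear}) keeps almost all of these in the window up to
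$n=\lfloor c\delta^{-2+\sigma}\rfloor$, and at that collision
\begin{equation}
\overline{V_n^2}\ge c\,T_b\,\delta^{-1+3\sigma/2}\qquad({\cal H}>0).
\label{noplateau}
\end{equation}
For ${\cal H}<0$ the same ensemble obeys Eq.~(\ref{plateau}). The sign condition
of Theorem \ref{th1} is therefore sharp, apart from the case ${\cal H}=0$.

\subsection{Critical exponents}

In the notation of Ref.~\cite{source}, with $A$ in place of $\eta\varepsilon$,
the velocity grows as $(A^2n)^\beta$ and saturates at
$(1-\gamma)^{\alpha_1}A^{\alpha_2}$ after $(1-\gamma)^{z_1}A^{z_2}$ collisions.
Let ${\cal H}<0$ and $V_0\le A$. Using $0\le w^2\le V^2$ in
Eq.~(\ref{balance}), together with Theorem \ref{th1}, we have for
$n\le\exp(\delta^{-\sigma})$
\begin{equation}
(1-\gamma^{2n})\min T\le\overline{V_n^2}\le
\min\{V_0^2+T_b\delta n,\;CT_b\delta^{-\sigma}\}.
\end{equation}
Here $T_b\delta=(1+\gamma)^2A^2/2$ and $\sigma$ is arbitrarily small. For a wall
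without nodes this proves $\beta=1/2$, $\alpha_1=-1/2$ and $z_1=-1$ in this range
of $n$. The values $\alpha_2=1$ and $z_2=0$ follow from the homogeneity of the
mapping. With nodes, as in Eq.~(\ref{oval}), we obtain the upper bounds only,
which are the ones that express the suppression of the acceleration.

\subsection{Unlimited growth}
\label{secgrowth}

We now fix any $\gamma\in(0,1)$ and let $n\to\infty$. From here on the constants
may depend on $\gamma$, and the particle is observed just after each collision.
Suppose $a>0$, and define
\begin{equation}
B=\oint\frac{ds}{\rho a},\qquad
Y=(1+\gamma)\Big|\sum_{i\ge0}\gamma^i\cos Z_i\Big|,\qquad m_j=\overline{Y^j},
\end{equation}
with independent phases $Z_i$. A particle moving along a chord that is
perpendicular to the wall at both ends stays on that chord forever. We call such
states exceptional. They have zero measure.

\begin{theorem}
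\label{th3}
Let $a>0$ and ${\cal W}\neq0$, and suppose the table does not have constant
width. For every $0<\gamma<1$ and every non-exceptional initial state, with
positive probability
\begin{equation}
\lim_{n\to\infty}\frac{V_n^3}{n}=v\equiv\frac{2m_3|{\cal W}|}{B}.
\label{cube}
\end{equation}
Hence $\liminf n^{-2/3}\,\overline{V_n^2}>0$ for every ensemble that is not
concentrated on the exceptional states, and no such ensemble is stationary.
\end{theorem}

\noindent\emph{Proof.} Orient $s$ so that ${\cal W}>0$. Put $y=w/a(s)$ and
$y_*=2(1+\gamma)/(1-\gamma)$. For $y\le y_*$ and $u\ge U$, with $U$ large,
Eqs.~(\ref{law}) and (\ref{flight}) give
\begin{equation}
\Delta s=\frac{2\rho ay}{u}+O(u^{-2}),\quad
\Delta(u^3)=2\rho_sa^3y^3+O(u^{-1}),\quad
y'=|\gamma y+(1+\gamma)\cos Z|+O(u^{-1}).
\label{fast}
\end{equation}
In particular $y\le y_*$ persists as long as $u\ge U$.

Let $P$ be the transition operator of $y\mapsto|\gamma y+(1+\gamma)\cos Z|$ on
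$[0,y_*]$. This mapping contracts distances by $\gamma$. Since $\cos Z$ is
symmetric, its stationary law is that of $Y$. Therefore
$G_j=\sum_{i\ge0}(P^iy^j-m_j)$ is a bounded Lipschitz function, and
$PG_j-G_j=m_j-y^j$.

Given a smooth periodic function $f(s)$, put
\[
[f]=\frac1B\oint\frac{f\,ds}{\rho a},\qquad f_0=\frac{m_j}{m_1}(f-[f]),\qquad
X(s)=\int_0^s\frac{f_0\,ds}{2\rho a}.
\]
The function $X$ is periodic. Up to errors $O(1/u)$, Eq.~(\ref{fast}) gives
\[
\E\Delta(fG_j)=f(m_j-y^j),\qquad \Delta(uX)=f_0y,\qquad
\E\Delta(f_0G_1)=f_0(m_1-y).
\]
Thus $\Xi=fG_j-uX-f_0G_1$ is $O(u)$, has bounded increments and satisfies
\begin{equation}
\E\,\Delta\Xi=m_j[f]-fy^j+O(1/u).
\label{avg}
\end{equation}

Choose $j=3$ and $f=2\rho_sa^3$, so that $m_3[f]=v$. Then $Q=u^3+\Xi$ has bounded
increments and
\begin{equation}
\E\,\Delta Q=v+O(1/u).
\label{Q}
\end{equation}
Take $U$ so large that the right side is at least $v/2$. For a small
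$\lambda>0$, $e^{-\lambda Q}$ is then a supermartingale until $u<U$. A particle
starting with a large $u_0$ and $y_0\le y_*$ thus ever reaches $u<U$ with
probability at most $Ce^{-cu_0^3}$.

Consider the complementary event. A martingale with bounded increments is almost
surely $o(n)$, so $Q_n\ge vn/2-o(n)$ and $u_n\to\infty$. The error in
Eq.~(\ref{Q}) then tends to zero and $Q_n/n\to v$, which is Eq.~(\ref{cube}).
Appendix 3 shows that states with $y<y_*$ and arbitrarily large $u$ are reached
with positive probability from every non-exceptional state.

The bound on $\overline{V_n^2}$ follows from Fatou's lemma. In a stationary
ensemble the law of $V_n$ does not depend on $n$, so $V_n\to\infty$ would have
probability zero. \hfill$\square$

\medskip
On a noncircular table ${\cal W}$ is a nonzero linear functional of $a^2$, so
${\cal W}\ne0$ holds for an open and dense set of positive amplitudes. The ovals
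(\ref{oval}) do not have constant width. For even $p$ two of their widths are
$2(1\pm\eta)$. For odd $p$ one width is $2$, while some chords of length $2$ meet
the wall obliquely, so the diameter exceeds $2$. Equation (\ref{example}) with
$\sin\varphi\ne0$ and small $\eta$ therefore gives explicit examples.

For $\pi/2<\varphi<\pi$ and weak dissipation, Theorems \ref{th1} and \ref{th3}
apply together. The energy then stays near the plateau for at least
$\exp(\delta^{-\sigma})$ collisions, and yet its average diverges. A long plateau
is thus not evidence of a steady state.

\subsection{Inelastic collapse at a node}

The relaxation law (\ref{old}) has a limit of validity in the oval (\ref{oval})
as well. Let a particle leave the wall at a distance $x\le1$ before a node, so
that $|a|\le A_1x$ with $A_1=\max|a_s|$. Put $M=4A_1/(1-\gamma)$, and suppose
$w\le Mx$ and $u\ge U$. By Eq.~(\ref{flight}), with $e=CM/U$, the next collision
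has $(1-e)x\le x'<x$, and after it
\[
w'\le\Big(\gamma M\frac{1+e}{1-e}+2A_1\Big)x'\le Mx'
\]
if $U$ is large. Moreover $|u'-u|\le CM^2(x-x')/u$, and these bounds telescope.

For large $u_0$ the hypotheses therefore reproduce themselves forever, whatever
the phases are. The particle makes infinitely many collisions in a finite time
without passing the node, and $V_n=u_0+O(1/u_0)$ for all $n$. This is a form of
inelastic collapse \cite{my}. It gives an open set of fast initial conditions
that never relax.

\section{Connection between the two approaches}
\label{sec4}

Section \ref{sec2} suggested a fixed amount of work per turn, which means a
constant force along the wall. To confirm it we need the time $t_n$ of the $n$th
collision on the event where Eq.~(\ref{cube}) was proved.

A flight lasts $2\rho ay\,u^{-2}+O(u^{-3})$. Sum Eq.~(\ref{avg}) with $j=1$ and
$f=2\rho a$. Since $\Xi_n=O(u_n)=o(n)$, the mean of $2\rho ay$ over the first $n$
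collisions tends almost surely to $2m_1L/B$. With $u_n\sim(vn)^{1/3}$, a
summation by parts gives
\begin{equation}
t_n\sim\frac{6m_1L}{B}\,v^{-2/3}n^{1/3},\qquad
\lim_{n\to\infty}\frac{V_n}{t_n}=\frac{m_3}{3m_1}\frac{|{\cal W}|}{L}.
\label{force}
\end{equation}
The linear relation between $t$ and $n$ found in Ref.~\cite{source} is replaced,
for these orbits, by $n\propto t^3$. The particle is uniformly accelerated and
its energy grows as $t^2$.

As $\gamma\to1$ the central limit theorem, with bounded fourth moments, gives
$m_3/m_1\sim(1+\gamma)/(1-\gamma)$. The force (\ref{force}) multiplied by $L$
then becomes
\begin{equation}
\frac23\,\Big|\oint T\,d\ln\rho\,\Big| .
\end{equation}
This has the form of the work $\oint T\,d\ln({\rm volume})$ of an ideal gas taken
around a cycle, with $\rho^{2/3}$ in the role of the volume. It vanishes for a
wall at a single temperature, as the second law requires.

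\section{Conclusions}
\label{sec5}

We have analyzed the stochastic and dissipative billiard without assuming a
distribution for the collision angles. For weak dissipation, the sign of
${\cal H}$ separates the walls that hold the velocity near $A(1-\gamma)^{-1/2}$
from those that do not. The strictly convex ovals of Ref.~\cite{source} with
$p\ge2$ lie on the stable side, and a breathing mode can move them to the other.
Under the generic conditions of Theorem \ref{th3}, no restitution coefficient
stops Fermi acceleration, and Eqs.~(\ref{cube}) and (\ref{force}) give its exact
rate.

The proofs concern strictly convex tables, independent phases and the static
wall approximation. They say nothing about a wall with a deterministic phase.
For a real wall, independent phases also cease to be a good model once the
flights become shorter than its correlation time. We have not determined the
prefactor of the plateau, its lower bound in the presence of nodes, or the
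behavior for $n\to\infty$ when ${\cal W}=0$.

\section*{Appendix 1}

Here we prove Eq.~(\ref{sign}). Jensen's inequality gives
$g_1\le(\oint T\kappa\,ds/\oint T\,ds)^{2/3}$. The function
$z\mapsto\ln\oint\kappa^zds$ is convex, so its slope on $[2/3,4/3]$ is at least
its slope on $[0,1]$. This means $g_0\ge(2\pi/L)^{2/3}$. On any table, therefore,
${\cal H}<0$ follows from
\begin{equation}
\frac1{2\pi}\oint T\kappa\,ds<\frac1L\oint T\,ds .
\label{suff}
\end{equation}

For the oval put $x=\cos(p\theta)$, $y=|\sin(p\theta)|$, $m=\eta p$ and
$q=R_\theta/R$, and let $\{\cdot\}$ be the average over $\theta$. Our range of
parameters gives $\eta\le1/5$, $m\le2/5$ and $|q|=my/(1+\eta x)\le1/2$. With
$T_b=1$,
\[
T=\frac{x^2}{1+q^2},\qquad \kappa\,ds=d\theta-\frac{dq}{1+q^2},\qquad
ds=(R+e)\,d\theta,\qquad 0\le e\le\frac{Rq^2}{2}\le\frac58m^2y^2.
\]
Pairing $x$ with $-x$ shows that $\{Tx\}\ge0$. Also $\{T\}\le1/2$ and
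$\{e\}\le5m^2/16$. Hence
\[
\frac1L\oint T\,ds\ge\frac{\{T\}}{1+\{e\}}\ge\{T\}-\frac5{32}m^2 .
\]

For the other side let $G(q)=\int_0^q(1+z^2)^{-2}dz$ and
$q_\pm=my/(1\pm\eta|x|)$. An integration by parts and the same pairing give
\[
\frac1{2\pi}\oint T\kappa\,ds=\{T\}+2p\{xy\,G(|q|)\}
=\{T\}-p\big\{|x|y\,[G(q_-)-G(q_+)]\big\}.
\]
The derivative of $G$ is at least $16/25$ on $[0,1/2]$. Moreover
$q_--q_+\ge2m\eta|x|y$ and $\{x^2y^2\}=1/8$. The last expression is thus at most
$\{T\}-4m^2/25$. Since $4/25>5/32$, Eq.~(\ref{suff}) holds.

\section*{Appendix 2}

Here we prove Lemma \ref{lem}. Take $N\ge2+4/\sigma$ in Eq.~(\ref{inv}), and
write $I=\sqrt J$ and $\partial=g^{-1}\partial_s$. Let $0\le\chi\le1$ be a smooth
function equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.

\medskip\noindent\emph{Construction of $\Phi$.} Choose $K>0$ such that
$\tau(k-K)\le r-2T$ everywhere. This is possible because either $r\ge0$ or
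$\min T>0$. For a small $\iota>0$ define $\psi(I)$ by $\psi(0)=\psi_I(0)=0$ and
$\psi_{II}=-2K\chi(I/\iota)$. Then $|\psi_I|\le2K\iota$, and $\psi=-KJ$ for
$I\le\iota/2$. Put
\begin{equation}
\Phi_0=\lambda V^2-\nu J+\psi(I),\qquad
D(s,I)=\frac\tau2\big[2k+\psi_{II}+(2kI+\psi_I)^2\big]-\frac I2(2kI+\psi_I).
\end{equation}
Since $\psi_{II}\le0$, we have $D\le\tau k-J(k-2\tau k^2)+CK\iota(1+I)$. By
Eq.~(\ref{cond}) we can fix $\iota$ so small that
\begin{equation}
\langle D\rangle\le r-c(1+J)\qquad\mbox{for all }I\ge0 .
\label{meanD}
\end{equation}

Particles with very small $I$ advance too slowly for averaging, and we treat
them separately. For $I\le\iota/2$ the choice of $K$ gives $D\le r-2T+C_1J$. Let
$\Gamma_1=-M_1bb_s$. At a node $\partial\Gamma_1=-M_1b_s^2/g$ with $b_s\ne0$, so
for large $M_1$ we have $C_1+\partial\Gamma_1\le-2$ at every node. By
compactness, $C_1+\partial\Gamma_1\le-1+C_2T$ everywhere for some $C_2$. Choose
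$\iota_1\le\iota/2$ with $C_2\iota_1^2\le1$. Then
\begin{equation}
D+J\,\partial\Gamma_1\le r-T-J\qquad\mbox{for }I\le\iota_1 .
\label{smallD}
\end{equation}

Define the smooth function, periodic in $s$,
\[
\Gamma(s,I)=\chi(I/\iota_1)\,I\,\Gamma_1+
\frac{1-\chi(I/\iota_1)}{I}\int_0^s(\langle D\rangle-D)\,g\,ds .
\]
Then $D+I\partial\Gamma$ is a convex combination of the left sides of
Eqs.~(\ref{meanD}) and (\ref{smallD}). With $S=T+w^2$ it follows that
\begin{equation}
D+I\,\partial\Gamma\le r-cS .
\label{key}
\end{equation}
We take $\Phi=\Phi_0+\frac12\delta u\Gamma$. The function $\Gamma$ and its
derivatives grow at most polynomially in $I$, so the last term is
$O(\sqrt\delta\Lambda^C)$. Hence $\Phi$ has the stated form.

\medskip\noindent\emph{Errors in one step.} On ${\cal G}$ each of $1/V$,
$\sqrt\delta\,V$ and $\sqrt\delta$ is at most $\delta^{\sigma/2}$. Denote by
${\cal E}$ any quantity bounded by $C\Lambda^C\delta^{1+\sigma/2}S$. The factor
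$S$ has to be kept, because $S$ can be arbitrarily small near a node.

From Eq.~(\ref{scaled}), $(w^+)^2\le CS$ and $|w^+-w|\le C\sqrt{\delta S}$. By
Eq.~(\ref{inv}) and the choice of $N$, the flight changes $J$ by at most
$C\Lambda^C\delta^2(w^+)^2$. It therefore changes $\Phi_0$ by ${\cal E}$, and
over the whole step $|I'-I|\le C\sqrt{\delta S}$.

In the collision $s$ and $u$ are fixed. The increment $\Delta$ of $z=w^2$
satisfies
\[
\E\Delta=\delta(T-z),\qquad \E\Delta^2=4\delta Tz+O(\delta^2S^2),\qquad
|\Delta|\le C\sqrt\delta\,S .
\]
The first three derivatives of $\Phi_0$ in $z$ are bounded, since $\psi$ is
linear in $J$ near zero. Taylor's formula gives
\[
\E\,e^{\Phi_0'-\Phi_0}=1+\delta\,e^{-\Phi_0}
\big[(T-z)\partial_z+2Tz\,\partial_z^2\big]e^{\Phi_0}+{\cal E}.
\]
We have $\partial_zJ=1/g+O(\Lambda^2/V^2)$ and $\partial_z^2J=O(V^{-2})$, so
setting $z=gI^2$ costs only ${\cal E}$. The operator in brackets then becomes
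$\frac12\tau\partial_I^2-\frac12I\partial_I$, while
$\Phi_0=\lambda u^2+kI^2+\psi$. Thus
\begin{equation}
\E\,e^{\Phi_0'-\Phi_0}=1+\delta D+{\cal E}.
\label{coll}
\end{equation}

It remains to follow $\frac12\delta u\Gamma$. Between $I$ and $I'$ we have
\[
|\partial_I\Gamma|+|\partial_I(I\partial\Gamma)|\le C\Lambda^C\sqrt S,\qquad
|D|+|I\partial\Gamma|\le C\Lambda^CS .
\]
Indeed, below $\iota_1/2$ one has $\Gamma=I\Gamma_1$ with $|\Gamma_1|\le C|b|$,
and otherwise $S\ge c$. We change the three variables in turn.
\begin{enumerate}
\item Replacing $I$ by $I'$ contributes $O(\delta V\Lambda^C\sqrt\delta\,S)$,
which is ${\cal E}$.
\item Equation (\ref{flight}) and $\rho=g^{-3/2}$ give
$u(s'-s)=2I'/g+O(S/V)$, and $V(s'-s)^2=O(S/V)$. Replacing $s$ by $s'$ thus
contributes
$\delta I'\partial\Gamma(s,I')+{\cal E}=\delta I\partial\Gamma(s,I)+{\cal E}$.
\item Replacing $u$ by $u'$ contributes ${\cal E}$, because $|u'-u|\le CS/V$.
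\end{enumerate}
These estimates hold for every phase. Combined with Eq.~(\ref{coll}) they give
\[
\E\,e^{\Phi'-\Phi}=1+\delta(D+I\partial\Gamma)+{\cal E}.
\]
Since ${\cal E}=o(\delta S)$ uniformly on ${\cal G}$, Eq.~(\ref{key}) proves
Eq.~(\ref{drift}).

\section*{Appendix 3}

Here we complete the proof of Theorem \ref{th3}. The state after finitely many
collisions is a continuous function of the phases, and the target set is open.
It is therefore enough to exhibit one sequence of phases that leads to it. Let
$w_*=\min a$. We call a collision free if the incoming normal speed is at most
$w_*$. By Eq.~(\ref{law}), at a free collision any outgoing value in $(0,w_*]$
can be selected.

\medskip\noindent\emph{Reaching a free collision.} Choose $\cos Z=0$ repeatedly.
Each collision lowers $V^2$ by $\delta w^2$, so $w\to0$ and a free collision
occurs. If $u=0$ there, leave with a small $w$. The next collision is then free
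and has $u\neq0$. Otherwise the state would be exceptional, and tracing the
flights backwards shows that the initial state would be exceptional too.

\medskip\noindent\emph{Changing $|u|$.} At the start of each turn set
$\omega=e\min(|u|,w_*)$, with a small fixed $e>0$. Select $w=\omega$ where
$\rho$ increases along the motion, and $w=\omega/2$ elsewhere. All collisions
remain free. The sum of Eq.~(\ref{work}) over the turn is a Riemann sum, and it
gives
\[
\Delta(u^2)=\tfrac12\,\omega^2\Big[\oint(d\ln\rho)_++O(e)\Big].
\]
The integral of the positive part is not zero, since the table is not a circle.
Repeating the turn makes $|u|$ as large as we wish, with $y<y_*$. Exchanging the
two values of $w$ makes $|u|$ as small as we wish. This finishes the argument if
$u>0$.

\medskip\noindent\emph{Reversing the direction.} Some chord that leaves the wall
perpendicularly arrives with $u>0$. To see this, recall that the static mapping
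is a homeomorphism of the annulus $(s,\alpha)$ which fixes both boundaries and
preserves $\sin\alpha\,ds\,d\alpha$. If the image of the circle $\alpha=\pi/2$
avoided the half $\alpha<\pi/2$, that half would be contained in its own image.
Equality of the areas would then force the circle to be invariant. Every normal
chord would be normal at both ends, which happens only for constant width.

If $u<0$, first make $|u|$ very small. Then creep, with still smaller $w$, as
close as needed to the starting point of such a chord, and leave with $w=w_*/2$.
The flight is nearly perpendicular, so the next collision is free and has $u>0$.
The previous step now applies.

\end{document}
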